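\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\B{{\mathscr B}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\st{\, : \,}
\let\phi=\varphi

\begin{document}

\title{Nested monotilings of highly transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monotiling of a group is a partition into left translates of one finite set. Chou and Weiss asked whether every countable group has monotilings whose tiles exhaust it, and whether in an amenable group the tiles can be F{\o}lner sets. Renormalization requires more: each tile should be a union of tiles of the previous scale. We prove that such nested monotilings exist in every countable highly transitive group, with F{\o}lner tiles if the group is amenable. It follows that the following groups have nested monotilings: all hyperbolic and all countable acylindrically hyperbolic groups; all Baumslag-Solitar groups; the topological full groups of minimal Cantor actions and their commutator subgroups. In particular, the finitely generated simple amenable groups of Juschenko and Monod, and Nekrashevych's simple groups of intermediate growth, have nested F{\o}lner monotilings. The construction also applies to Thompson's groups $F$, $T$ and $V$. For arbitrary groups the questions remain open.
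\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $G$ be a countable group. A {\bf monotiling} of $G$ is a pair of subsets $(C,T)$, with $T$ finite, such that the {\bf tiles} $cT$, $c\in C$, partition $G$. The set $T$ is the {\bf prototile}. We say that $G$ has {\bf nested monotilings} {\it if there are monotilings $(C_n,T_n)$ with $1\in C_n\cap T_n$, such that every tile of level $n+1$ is a union of tiles of level $n$, and $\bigcup_n T_n=G$}. They are {\bf F{\o}lner} if $|T_ng\,\triangle\,T_n|/|T_n|\to0$ for every $g\in G$.

Groups with nested monotilings were introduced by Gao, Jackson and Seward \cite{GJS} under the name {\it ccc groups}. In the F{\o}lner case they are the {\it congruent monotileable} groups of Cecchi and Cortez \cite{CC}. It is open whether every countable group is ccc, and whether every countable amenable group is congruent monotileable; see \cite{Seward,MM,CMR}. These are the strong forms of two older problems of Chou \cite{Chou} and Weiss \cite{Weiss}, which ask the same without the nesting.

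One motivation is ergodic theory, where a F{\o}lner prototile gives a Rokhlin lemma with a single tower \cite{OW,Weiss}. Another is statistical mechanics. Renormalization on $\Z^d$ repeatedly groups congruent boxes into larger congruent boxes, and Nekrashevych and Pete \cite{NP} asked how much of this structure survives in other groups. Their tilings come from chains of finite index subgroups, and they point to Weiss's problem for what happens without such chains.

Let us recall what is known. Exhausting monotilings, not necessarily nested, exist in elementary amenable groups \cite{Chou}, in hyperbolic groups \cite{Akh}, and more generally in acylindrically hyperbolic groups \cite{MM}. F{\o}lner prototiles exist in solvable groups and in residually finite amenable groups \cite{Weiss}; see also \cite[Theorem 4.2]{NP}. Nested monotilings are constructed in \cite{GJS} for locally finite, residually finite and nilpotent groups, for some solvable groups, and for free products. Virtually nilpotent groups are congruent monotileable \cite{CC}, and extensions are studied in \cite{CMR}. If finitely many shapes are allowed at each level, then every countable amenable group has nested F{\o}lner tilings \cite{DHZ}. None of the single-shape results applies to an infinite finitely generated simple group.

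Our main result replaces finite quotients by infinite permutation representations. An action on an infinite set is {\bf highly transitive} if, for every $N$, it is transitive on ordered $N$-tuples of distinct points.

\begin{theorem}\label{t.main}
Let $G$ be a countable group admitting a highly transitive action with finite kernel. Then $G$ has nested monotilings. If $G$ is amenable, then it has nested F{\o}lner monotilings.
\end{theorem}

In fact, we construct a positional number system for $G$. There are finite digit sets $D_0,D_1,\dots$, each containing $1$, such that every element of $G$ has a unique expansion $\cdots d_2d_1d_0$ with $d_n\in D_n$ and almost all $d_n$ equal to $1$. The prototiles are $T_n=D_{n-1}\cdots D_0$.

\begin{corollary}\label{c.examples}
The following groups have nested monotilings, which can be chosen F{\o}lner whenever the group is amenable.
\begin{itemize}
\item[(1)] All {\bf hyperbolic groups}, and all countable {\bf acylindrically hyperbolic groups}.
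\item[(2)] Countable groups with a minimal action of general type on a {\bf tree} that is topologically free on the boundary; all {\bf Baumslag-Solitar groups}.
\item[(3)] The {\bf topological full group} of any minimal action of a countable group on the Cantor set, its commutator subgroup, and its alternating subgroup.
\end{itemize}
\end{corollary}

For a minimal $\Z$-subshift, the commutator subgroup in (3) is infinite, finitely generated and simple \cite{Matui}, and it is amenable \cite{JM}. Part (3) also contains the simple groups of intermediate growth of \cite{Nek}. So these groups satisfy the strongest form of Weiss's property, although they have no proper finite index subgroups. Part (1) strengthens \cite{Akh,MM}, with a different proof. For hyperbolic groups it should not be expected to follow from the residually finite case: a hyperbolic group that is not residually finite has been announced in \cite{OAI}.

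The idea is to fix a linear order on the set $\Omega$ on which $G$ acts. For a finite set $Y\subset\Omega$, sort the elements $z\in G$ according to the order in which they place the points of $Y$. High transitivity makes the $|Y|!$ classes right translates of each other, and such a partition is the same thing as a monotiling. As $Y$ grows, these partitions refine each other and all their translates. This allows us to merge any tiling with several shapes, defined by a local rule, into a tiling with one shape.

Here is the general statement. Let $\B$ be a Boolean algebra of subsets of $G$, closed under right translations, and let $\mu$ be a right-invariant, finitely additive probability measure on $\B$. A {\bf $\B$-coloring} is a map from $G$ to a finite set whose fibers lie in $\B$. We consider two conditions.
\begin{itemize}
\item[(H)] {\bf Homogeneity.} For any $B_1,\dots,B_r\in\B$ there are $C\in\B$ and a finite set $M\subset G$ such that the sets $Cm$, $m\in M$, partition $G$, and each $B_j$ is a union of some of them.
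\item[(A)] {\bf Aperiodicity.} For every $g\neq1$ and $\eps>0$ there is a $\B$-coloring $\lambda$ with $\mu\{z\st\lambda(zg)=\lambda(z)\}<\eps$.
\end{itemize}

\begin{theorem}\label{t.general}
Suppose that a countable group $G$ carries a pair $(\B,\mu)$ satisfying {\rm(H)} and {\rm(A)}. Then $G$ has nested monotilings, and they can be chosen F{\o}lner if $G$ is amenable.
\end{theorem}

This covers residually finite groups as well as highly transitive ones. A third kind of example comes from derivatives:

\begin{proposition}\label{pr.thompson}
Thompson's groups $F$, $T$ and $V$ have nested monotilings.
\end{proposition}

Some ingredients have appeared elsewhere. The space of linear orders, with its uniform measure, is the universal minimal flow of the infinite symmetric group \cite{GW}. Permutations are used to encode several tiles by a single one in \cite{GT}, for the purpose of undecidability results. In the amenable case we use Broder's min-wise hashing \cite{Broder}, in place of the quasi-tilings of \cite{OW}.

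We do not solve the problems of Chou and Weiss for arbitrary groups, and our tiles need not be connected in a given Cayley graph. Section~\ref{s.renorm} discusses these points.

\section{The general construction}\label{s.general}

We call a product $X=AB$ of subsets of $G$ {\bf direct} if each element of $X$ has exactly one expression $ab$ with $a\in A$, $b\in B$. Thus, for finite $T$, three statements are equivalent: $G=CT$ is direct; $(C,T)$ is a monotiling; the sets $Ct$, $t\in T$, partition $G$. If these hold and $C\in\B$, then
\begin{equation}\label{e.mass}
\mu(Ct)=1/|T|\qquad\text{for all }t\in G\,.
\end{equation}
In particular, (H) implies that every non-empty member of $\B$ has positive measure.

For finite sets $T,K\subset G$, put
$$
\p_KT:=\{t\in T\st tK\not\subset T\}\,.
$$
The size of this set does not change when $T$ is translated on the left.

It is enough to construct the digits:

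\begin{lemma}\label{l.digits}
Let $D_0,D_1,\ldots$ be finite sets containing $1$. Put $T_0=\{1\}$ and $T_{n+1}=D_nT_n$. Assume that all these products are direct and that $\bigcup_nT_n=G$. Then the $T_n$ are the prototiles of nested monotilings.
\end{lemma}

\begin{proof}
Let $C_n:=\bigcup_{N>n}D_{N-1}\cdots D_n$. This is an increasing union, and it contains $1$. For each $N>n$ the product $T_N=(D_{N-1}\cdots D_n)\,T_n$ is direct, so $G=C_nT_n$ is direct. Since $C_n=C_{n+1}D_n$, each tile $cT_{n+1}$ with $c\in C_{n+1}$ is the union of the level $n$ tiles $cdT_n$, $d\in D_n$.
\end{proof}

For the rest of this section, $(\B,\mu)$ satisfies (H) and (A). Homogeneity is used in the next lemma, which turns several shapes into one.

\begin{lemma}\label{l.merge}
Let $B_1,\dots,B_r\in\B$ be non-empty, and let $S_1,\dots,S_r\subset G$ be finite and non-empty. Assume that the sets $B_js$, indexed by the pairs $(j,s)$ with $s\in S_j$, partition a set $C$. Call the sets $bS_j$ with $b\in B_j$ {\bf blocks}. Then there are $C'\in\B$ and a finite set $D$ such that
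\begin{itemize}
\item[(a)] the product $C'D$ is direct and equals $C$;
\item[(b)] each set $c'D$ with $c'\in C'$ is a union of blocks;
\item[(c)] $D$ contains a left translate of each $S_j$.
\end{itemize}
\end{lemma}

\begin{proof}
By (H), there are a non-empty $C'\in\B$ and non-empty finite sets $M_j$ such that $B_j=\bigsqcup_{m\in M_j}C'm$ for all $j$. The sets $C'ms$, indexed by the triples $(j,m,s)$ with $m\in M_j$ and $s\in S_j$, then partition $C$. They are non-empty, so distinct triples give distinct elements $ms$. Hence $D:=\bigcup_jM_jS_j$ satisfies (a) and (c). For (b), note that $c'D$ is the union of the sets $(c'm)S_j$, where $c'm\in B_j$.
\end{proof}

Aperiodicity is used in the following form.

\begin{lemma}\label{l.color}
For every finite $W\subset G$ and $\delta>0$ there is a $\B$-coloring $\lambda$ such that
$$
\mu\{z\st\lambda\text{ is not injective on }zW\}<\delta\,.
$$
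\end{lemma}

\begin{proof}
For each pair $w\ne w'$ in $W$, take a coloring given by (A) for $g=w^{-1}w'$ and $\eps=\delta/|W|^2$. Let $\lambda$ be the product of these colorings. The set $\{z\st\lambda(zw)=\lambda(zw')\}$ is a right translate of $\{x\st\lambda(x)=\lambda(xw^{-1}w')\}$, so its measure is less than $\delta/|W|^2$. Now sum over the pairs.
\end{proof}

We can now pass from one level to the next.

\begin{proposition}\label{pr.step}
Let $(C,T)$ be a monotiling with $C\in\B$ and $1\in T$, and let $K\ni1$ be a finite set.\\
{\bf (i)} There are $C'\in\B$ and a finite set $D\ni1$ such that $C=C'D$ is direct and $K\subset DT$.\\
{\bf (ii)} If $G$ is amenable and $\eps>0$, then we can also have $|\p_K(DT)|\le\eps|DT|$.
\end{proposition}

\begin{proof}
Whenever $C=C'D$ is direct, $(C',DT)$ is a monotiling and the product $DT$ is direct. We are also free to replace $(C',D)$ by $(C'g,\,g^{-1}D)$, for any $g\in G$.

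\smallskip
{\bf (i)} For $c\in C$, let
$$
S(c):=\{s\in KT^{-1}\st cs\in C\}\,.
$$
Then $1\in S(c)$. Moreover, $K\subset S(c)T$. Indeed, for $k\in K$ write $ck=c_1t$ with $c_1\in C$ and $t\in T$; then $kt^{-1}=c^{-1}c_1\in S(c)$.

The function $S(\cdot)$ takes finitely many values, and its fibers are Boolean combinations of right translates of $C$. Fix a value $S$, and let $B\in\B$ be its non-empty fiber. Apply Lemma~\ref{l.color} with $W=SS^{-1}$ and $\delta=\mu(B)>0$. Then $\lambda$ is injective on $z_0W$ for some $z_0\in B$. Put
$$
A:=\{z\in B\st\lambda(z)=\lambda(z_0)\text{ and $\lambda$ is injective on }zW\}\,,
$$
a non-empty member of $\B$.

The sets $As$, $s\in S$, are contained in $C$, and they are pairwise disjoint. Indeed, if $as=a's'$ with $a,a'\in A$ and $s\ne s'$, then $a$ and $a'=ass'^{-1}$ are distinct points of $aW$ with the same color, which is impossible.

Apply Lemma~\ref{l.merge} to $(B_1,S_1)=(A,S)$ and $(B_2,S_2)=(C\setminus AS,\{1\})$, omitting the second pair if $C=AS$. By part (c) of that lemma, after a translation we have $D\supset S$. Thus $1\in D$ and $K\subset ST\subset DT$.

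\smallskip
{\bf (ii)} Put $E:=TKT^{-1}$, and choose $\delta>0$ with
\begin{equation}\label{e.delta}
3\delta\,|E|\,|T|<\min\{\eps,\,1/|T|\}\,.
\end{equation}
By amenability, there is a non-empty finite set $\Phi$ with $|g\Phi\,\triangle\,\Phi|\le2\delta|\Phi|$ for all $g\in E$. Let $\lambda$ be given by Lemma~\ref{l.color} for $W=E\Phi$ and $\delta$. Note that $1\in E$, so $\Phi\subset W$.

Fix an enumeration of $\Phi$. Given a linear order $\prec$ on the finite set of colors, define $\pi(z)$ to be the point of $z\Phi$ with the smallest color, with ties broken by the enumeration. The sets $\{z\st\pi(z)=z\phi\}$, for $\phi\in\Phi$, belong to $\B$. Hence so does
$$
Z:=\{z\st\pi(zg)\ne\pi(z)\text{ for some }g\in E\}\,.
$$

Choose $\prec$ uniformly at random. Suppose that $\lambda$ is injective on $zW$, and let $g\in E$. The point of smallest color in $z\Phi\cup zg\Phi$ is uniformly distributed in this set. If it lies in $z\Phi\cap zg\Phi$, then $\pi(z)=\pi(zg)$. So $\pi(z)\ne\pi(zg)$ has probability at most
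$$
\frac{|\Phi\,\triangle\,g\Phi|}{|\Phi\cup g\Phi|}\le2\delta\,.
$$
There are only finitely many orders, so finite additivity suffices to average over them. The mean of $\mu(Z)$ is at most $\delta+2\delta|E|$. We fix an order for which
\begin{equation}\label{e.Z}
\mu(Z)\le3\delta|E|\,.
\end{equation}

We group the points of $C$ according to the value of $\pi$. For $y\in G$, let
$$
R(y):=\{s\in\Phi^{-1}\st ys\in C\text{ and }\pi(ys)=y\}\,,
$$
so that $C\cap\pi^{-1}(y)=yR(y)$. Let $S_1,\dots,S_r$ be the non-empty values of $R(\cdot)$, and let $B_1,\dots,B_r\in\B$ be the corresponding fibers. Every $c\in C$ has a unique expression $ys$ with $s\in R(y)$, namely the one with $y=\pi(c)$. Hence the sets $B_js$ partition $C$, and the blocks are the non-empty sets $C\cap\pi^{-1}(y)$. Let $C'$ and $D$ be given by Lemma~\ref{l.merge}, and put $T':=DT$.

We claim that
\begin{equation}\label{e.bdry}
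C't\subset ZT\qquad\text{for every }t\in\p_KT'\,.
\end{equation}
Take $k\in K$ with $tk\notin T'$, and let $z=c't$ with $c'\in C'$. Write $z=c_1t_1$ and $zk=c_2t_2$, with $c_1,c_2\in C$ and $t_1,t_2\in T$. We have $z\in c'DT$ and $zk\notin c'DT$. Since $c'D\subset C$ and $(C,T)$ is a monotiling, this means that $c_1\in c'D$ and $c_2\notin c'D$. By Lemma~\ref{l.merge}~(b), the points $c_1$ and $c_2$ lie in different blocks, that is, $\pi(c_1)\ne\pi(c_2)$. But $c_2=c_1t_1kt_2^{-1}\in c_1E$, so $c_1\in Z$. This proves (\ref{e.bdry}).

The sets $C't$, $t\in T'$, are disjoint, and each has measure $1/|T'|$ by (\ref{e.mass}). Therefore (\ref{e.bdry}), (\ref{e.Z}) and (\ref{e.delta}) give
$$
\frac{|\p_KT'|}{|T'|}\le\mu(ZT)\le|T|\,\mu(Z)<\min\{\eps,\,1/|T|\}\,.
$$
In particular, $|\p_KT'|<|T'|/|T|=|D|$. As $D\subset T'$, some $d\in D$ satisfies $dK\subset T'$. Replacing $(C',D)$ by $(C'd,\,d^{-1}D)$, we obtain $1\in D$ and $K\subset DT$, and the boundary estimate is unchanged.
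\end{proof}

\noindent{\it Proof of Theorem~\ref{t.general}.}
Let $K_0\subset K_1\subset\cdots$ be finite sets containing $1$, with union $G$. Start from the monotiling $(G,\{1\})$. At step $n\geq 0$, apply Proposition~\ref{pr.step} to the current monotiling with $K=K_n$, and with $\eps=2^{-n}$ if $G$ is amenable. We obtain finite sets $D_n\ni1$ and direct products $T_{n+1}=D_nT_n\supset K_n$. Lemma~\ref{l.digits} now gives nested monotilings. In the amenable case, for $g\in K_n$ we have
$$
|T_{n+1}g\,\triangle\,T_{n+1}|\le2\,|\p_{K_n}T_{n+1}|\le2^{1-n}|T_{n+1}|\,,
$$
so they are F{\o}lner.\qed

\section{The examples}\label{s.examples}

The model case is a residually finite group. Let $\B$ consist of the unions of cosets of finite index normal subgroups, and let $\mu$ be the density. Then (H) holds with $C$ a normal subgroup of finite index, and (A) holds with $\lambda$ a homomorphism to a finite group that does not kill $g$. So Theorem~\ref{t.general} recovers the known result for these groups.

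\subsection{Highly transitive groups}\label{ss.HT}

We now prove Theorem~\ref{t.main}. Suppose first that the highly transitive action of $G$ on $\Omega$ is faithful. We write it as a left action, and fix any linear order $<$ on $\Omega$. For a tuple $y=(y_1,\dots,y_N)$ of distinct points, put
$$
B(y):=\{z\in G\st zy_1<zy_2<\dots<zy_N\}\,.
$$
Directly from the definition,
\begin{equation}\label{e.transl}
B(y)\,g=B(g^{-1}y)\qquad\text{for all }g\in G\,.
\end{equation}

Let $Y\subset\Omega$ have $N$ elements. As $y$ runs through the $N!$ enumerations of $Y$, the sets $B(y)$ form a partition $\mathcal P_Y$ of $G$. By (\ref{e.transl}) and high transitivity, {\it all the classes of $\mathcal P_Y$ are right translates of each other}. In particular, none of them is empty. If one point is added to $Y$, then each class splits into exactly $N+1$ classes, according to where the new point is inserted.

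Let $\B$ be the family of sets that are unions of classes of $\mathcal P_Y$ for some finite $Y$. Give each class of $\mathcal P_Y$ measure $1/|Y|!$. By the splitting property, $\B$ is a Boolean algebra and $\mu$ is well-defined and finitely additive. By (\ref{e.transl}), both are right-invariant. Any finitely many members of $\B$ are unions of classes of a single $\mathcal P_Y$, so (H) holds.

To check (A), let $g\ne1$. For finite $Y$, let $\lambda_Y(z)$ be the class of $z$ in $\mathcal P_Y$. Then $\lambda_Y(zg)=\lambda_Y(z)$ means that
\begin{equation}\label{e.same}
zx<zx'\iff zgx<zgx'\qquad\text{for all }x,x'\in Y\,.
\end{equation}
Since the action is faithful, $g$ has a cycle on $\Omega$ of length at least $2$, possibly infinite.

If this cycle is finite, take it as $Y$. Then (\ref{e.same}) never holds, because a non-trivial permutation of a finite set preserves no linear order.

If it is infinite, let $x$ be a point on it, and take $Y=\{x,gx,\dots,g^{N-1}x\}$. Then (\ref{e.same}) forces the sequence $zx,\,zgx,\,\dots,\,zg^Nx$ to be monotone. The set of such $z$ has measure $2/(N+1)!$, which tends to $0$.

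Thus (A) holds, and Theorem~\ref{t.general} applies.

\smallskip
Now let the action have a finite kernel $L$. The above gives digit sets $\overline D_0,\overline D_1,\ldots$ for $G/L$, with prototiles $\overline T_n$. Put $D_0:=L$, and let $D_{n+1}\subset G$ be a set of representatives for $\overline D_n$ that contains $1$. The products $T_{n+1}=D_nT_n$ are direct, and $T_{n+1}$ is the full preimage of $\overline T_n$. So the $T_n$ exhaust $G$, and they are F{\o}lner if the $\overline T_n$ are. Lemma~\ref{l.digits} completes the proof of Theorem~\ref{t.main}.\qed

\subsection{Groups acting on hyperbolic spaces and trees}

Hull and Osin \cite{HO} proved that {\it every countable acylindrically hyperbolic group admits a highly transitive action with finite kernel}. A hyperbolic group is either acylindrically hyperbolic or virtually cyclic, and in the latter case it is residually finite. This proves part (1) of Corollary~\ref{c.examples}.

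Fima, Le Ma\^{\i}tre, Moon and Stalder \cite{FLMS} proved that {\it a countable group with a minimal action of general type on a tree, topologically free on the boundary, admits a faithful highly transitive action}. They also show that this applies to
$$
\mathsf{BS}(m,n)=\langle a,b\mid ba^mb^{-1}=a^n\rangle\qquad\text{when }|m|,|n|\ge2\text{ and }|m|\ne|n|\,.
$$
The remaining Baumslag-Solitar groups are residually finite \cite{Meskin}. This proves part (2).

\subsection{Topological full groups}

Let a countable group $H$ act minimally on the Cantor set $X$. Its topological full group $[[H]]$ consists of the homeomorphisms of $X$ that agree with some element of $H$ near each point. It is countable.

Suppose that $U$ is clopen and that $U$, $h_1U$, $h_2U$ are disjoint, where $h_1,h_2\in H$. Then $[[H]]$ contains the element of order three that sends $u\mapsto h_1u\mapsto h_2u\mapsto u$ for $u\in U$, and fixes all other points. These elements generate the alternating subgroup $\mathsf A$. Each of them is a commutator of two involutions of $[[H]]$, so $\mathsf A$ lies in the commutator subgroup.

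We recall the standard proof that every group $G$ with $\mathsf A\le G\le[[H]]$ has a faithful highly transitive action. Let $\Omega$ be an $H$-orbit. It is $G$-invariant and dense, so it is infinite and $G$ acts on it faithfully. Let $Y\subset\Omega$ be finite, and let $x,h_1x,h_2x$ be three distinct points of $Y$. For a small enough clopen neighborhood $U$ of $x$, the above element permutes these three points cyclically and fixes the rest of $Y$. Hence every even permutation of $Y$ is induced by an element of $G$. Given two $N$-tuples of distinct points, take $Y$ to contain both of them and two further points. Then some even permutation of $Y$ maps one tuple to the other.

So Theorem~\ref{t.main} applies, which proves part (3) of Corollary~\ref{c.examples}.\qed

\subsection{Thompson's groups}

We prove Proposition~\ref{pr.thompson}. Recall from \cite{CFP} that $V$ is the group of right-continuous, piecewise affine bijections of $[0,1)$ with finitely many pieces, whose slopes are powers of $2$, and which preserve the set $\Omega$ of dyadic rationals and have their breakpoints there. The subgroup $F$ consists of the increasing maps, and $F<T<V$. Let $G$ be any group with $F\le G\le V$.

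For $y\in\Omega$ and $z\in G$, let $\ell_y(z)\in\Z/2\Z$ be the parity of the base two logarithm of the right derivative of $z$ at $y$. The chain rule gives
\begin{equation}\label{e.chain}
\ell_y(zg)=\ell_{gy}(z)+\ell_y(g)\,.
\end{equation}
For finite $Y\subset\Omega$, the map $\lambda_Y:=(\ell_y)_{y\in Y}$ partitions $G$ into classes indexed by $(\Z/2\Z)^Y$.

For each $y\in Y$, there is an element of $F$ that is supported in a short dyadic interval with left endpoint $y$, containing no other point of $Y$, and has right derivative $2$ at $y$. By (\ref{e.chain}), right multiplication by this element changes the $y$-coordinate of $\lambda_Y$ and no other. Hence all $2^{|Y|}$ classes are right translates of each other.

Let $\B$ consist of the unions of such classes, for all finite $Y$, and give each class measure $2^{-|Y|}$. This is consistent as $Y$ grows, it is right-invariant by (\ref{e.chain}), and (H) holds.

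Finally, an element $g\ne1$ moves infinitely many points of $\Omega$. So, for any $N$, we can find $Y=\{y_1,\dots,y_N\}$ such that the $2N$ points $y_i$, $gy_i$ are distinct. By (\ref{e.chain}), the equality $\lambda_Y(zg)=\lambda_Y(z)$ says that
$$
\ell_{gy_i}(z)+\ell_{y_i}(z)=\ell_{y_i}(g)\qquad\text{for }i=1,\dots,N\,.
$$
These $N$ conditions involve disjoint pairs of coordinates, so together they define a set of measure $2^{-N}$. Thus (A) holds, and Theorem~\ref{t.general} applies.\qed

\section{Renormalization and nested monotilings}\label{s.renorm}

The scale-invariant tilings of \cite[Question 1.2]{NP} have tiles that are isomorphic, nested and exhausting. In addition, the tiles are connected, and the graph of tiles is isomorphic to the original graph. Theorem~\ref{t.main} gives the first three properties in every right Cayley graph of a finitely generated highly transitive group, since left translations are graph automorphisms. It does so even for groups that are far from scale-invariant, such as simple groups and torsion-free non-elementary hyperbolic groups; see \cite[Proposition 1.3]{NP} for the latter.

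We say nothing about the graph of tiles. Connectivity also seems to need a new idea, since Lemma~\ref{l.merge} assembles a prototile from blocks that may lie far apart. For residually finite amenable groups, connected F{\o}lner prototiles are obtained in \cite[Theorem 4.2]{NP} by lifting a spanning tree from a finite quotient, and we have no substitute for that quotient.

\begin{question}
Let $G$ be the commutator subgroup of the topological full group of a minimal $\Z$-subshift. Does a Cayley graph of $G$ have nested F{\o}lner monotilings with connected tiles?
\end{question}

By Theorem~\ref{t.general}, a positive answer to the next question would settle the problems of Chou, Weiss, and Gao, Jackson and Seward. We have no reason to expect a positive answer, but we know no counterexample.

\begin{question}
Does every countable group carry a pair $(\B,\mu)$ satisfying {\rm(H)} and {\rm(A)}?
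\end{question}

\end{document}
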